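# Short Proofs of the Achievability and Converse Bounds for Erdős–Rényi Graph Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We study when the hidden vertex correspondence between two correlated Erdős–Rényi graphs can be found without error. Cullina and Kiyavash gave a sufficient condition valid for every edge distribution. For sparse, significantly correlated graphs, they located the threshold within a factor of two. We give short, self-contained proofs of both theorems, neither of which decomposes a permutation into cycles. The general bound comes from repeated use of the Cauchy–Schwarz inequality. The sparse bound comes from a direct count, which also removes the factor of two.

## 1. Introduction

Two correlated random graphs share a vertex set, and the vertex names in one of them are shuffled. The graph matching problem, also called deanonymization, is to undo the shuffle. Cullina and Kiyavash [1] proved achievability and converse bounds for this problem when computation is unlimited.

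The main task in an achievability proof is to bound the probability that a fixed wrong permutation looks like the right one. The contributions of different vertex pairs to this event are dependent. The usual response is to split the permutation into cycles, compute a generating function for each cycle length, and compare long cycles with cycles of length two.

We use only one fact about the dependence: *each vertex pair takes part in at most two contributions.* For sparse graphs, this lets us keep a third of the falsely aligned edges and treat them as independent. For general graphs, where we cannot afford to lose a constant factor, it lets us eliminate the vertex pairs one at a time by Cauchy–Schwarz.

Section 2 describes earlier proofs and what we take from them. Section 3 sets up the model, and Section 4 states the theorems. Sections 5 and 6 prove achievability and the converse, and Section 7 concludes.

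## 2. Related Work

The information-theoretic study of the problem began with Pedarsani and Grossglauser [2]. Cullina and Kiyavash [1] sharpened their bound by enumerating cyclic binary sequences. They later reached the exact threshold under quantitative assumptions on sparsity and correlation [3]. Wu, Xu, and Yu [4] found the sharp constant throughout the symmetric subsampling model. The last three papers all compute generating functions cycle by cycle.

The shortest earlier route to the general bound that we know of is the database alignment argument of Cullina, Mittal, and Kiyavash [5], applied with vertex pairs as the database entries. It starts from the Bhattacharyya bound, factors it over cycles, writes each factor as a trace, passes to singular values, and compares $\ell^p$ norms. We keep the first step and the matrix of square roots that comes with it. The other four steps are replaced by Lemma 2, a special case of Finner's inequality [6] that we prove in a few lines.

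Our estimator for sparse graphs is the $k$-core estimator of Cullina, Kiyavash, Mittal, and Poor [7], restricted to complete matchings. Their analysis uses generating functions for paths and cycles. Gaudio, Rácz, and Sridhar [8] and Rácz and Sridhar [9] instead divide the vertex pairs into three independent classes and apply a Chernoff bound to each. Our greedy selection is a counting version of that idea. The $k$-core estimator is known to reach the optimal leading constant when the parameter $r$ of Section 5.1 vanishes quickly enough [9, 10]. The proof here needs no rate.

The converse was already short. We retain the isolated vertex argument of [1] and only condense it.

## 3. Model

### 3.1 Notation

A graph on $[n]=\{1,\dots,n\}$ is a function $g:\binom{[n]}2\to\{0,1\}$. The graph $g\cap h$ consists of the edges common to $g$ and $h$. A permutation $\pi$ of $[n]$ sends the pair $e=\{u,v\}$ to $\pi e=\{\pi(u),\pi(v)\}$. We write
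$$g^\pi(e)=g(\pi e),\qquad D_\pi=\{e:\pi e\ne e\}.$$
The identity permutation is $I$. Logarithms are natural, and limits are taken as $n\to\infty$.

### 3.2 Correlated Erdős–Rényi Graphs

Let $\mathbf p=(p_{11},p_{10},p_{01},p_{00})$ be a probability vector, which may vary with $n$. We write $(G_a,G_b)\sim ER(n,\mathbf p)$ if the variables $(G_a(e),G_b(e))$ are independent over $e$ and equal $(x,y)$ with probability $p_{xy}$. The outcome $(g,h)$ then has probability
$$L(g,h)=\prod_e p_{g(e)h(e)}.$$
The edge densities of the two graphs are $p_{1*}=p_{11}+p_{10}$ and $p_{*1}=p_{11}+p_{01}$. As in [1], the graphs are *sparse* if $p_{00}\to1$ and *significantly correlated* if $p_{10}p_{01}=o(p_{11}p_{00})$.

### 3.3 The Deanonymization Problem

Let $\Pi$ be a uniform permutation, independent of $(G_a,G_b)$, and let $G_c=G_a^\Pi$. A *deanonymizer* sees $(G_c,G_b)$ and succeeds if it outputs $\Pi$.

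Undoing a candidate permutation $\tau$ produces the pair
$$(G_c^{\tau^{-1}},G_b)=(G_a^\pi,G_b),\qquad \pi=\Pi\tau^{-1}.$$
In the analysis we index the candidates by $\pi$, so that the correct candidate is $I$. By Bayes' rule, the posterior probability of a candidate is proportional to its likelihood $L(G_a^\pi,G_b)$.

## 4. Results

Throughout, $(G_a,G_b)\sim ER(n,\mathbf p)$ and
$$q=\left(\sqrt{p_{11}p_{00}}-\sqrt{p_{10}p_{01}}\right)^2.$$
The first result is Theorem 1 of [1]. It allows any density and either sign of correlation.

**Theorem 1.** *If $nq\ge2\log n+\omega(1)$, then some deanonymizer has success probability $1-o(1)$.*

The second result contains Theorem 2 of [1]. There, part (a) has the stronger hypothesis $np_{11}\ge2\log n+\omega(1)$.

**Theorem 2.** *Suppose that the graphs are sparse and significantly correlated, and fix $\epsilon>0$.*

*(a) If $np_{11}\ge(1+\epsilon)\log n$, then some deanonymizer has success probability $1-o(1)$.*

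*(b) If $np_{11}\le\log n-\omega(1)$, then every deanonymizer has success probability $o(1)$.*

**Remark.** In [1], sparse achievability is deduced from Theorem 1 using $q=(1-o(1))p_{11}$. This works when $np_{11}\ge(2+\epsilon)\log n$, but it does not cover the whole range stated there. For example, take $np_{11}=2\log n+\log\log n$ and $p_{10}=p_{01}=\sqrt{p_{11}/\log n}$. Then $nq=2\log n-(4+o(1))\sqrt{\log n}$, so Theorem 1 does not apply. We therefore prove Theorem 2(a) directly.

## 5. Proof of Achievability

At most $\binom nm m!\le n^m$ permutations move exactly $m$ vertices. Suppose that each such permutation has an error event of probability at most $\theta^m$, where $n\theta\to0$. Then the probability of an error for some $\pi\neq I$ is at most
$$\sum_{m\ge2}(n\theta)^m=o(1).\tag{1}$$
Both proofs end with this union bound. Both also use the following count.

**Lemma 1.** *Let $\pi$ move exactly $m$ vertices. Then $|D_\pi|\le mn$, and any graph on $[n]$ with minimum degree at least $k+1$ has at least $mk/2$ edges in $D_\pi$. In particular, $|D_\pi|\ge m(n-2)/2$.*

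*Proof.* Every moved pair contains a moved vertex, which gives the upper bound. If $v$ is moved, the only pair containing $v$ that can be fixed is $\{v,\pi(v)\}$. So at least $k$ edges at $v$ lie in $D_\pi$. Summing over the moved vertices counts each edge at most twice. The last claim is the case of the complete graph. ∎

### 5.1 Proof of Theorem 2(a)

Let $d=np_{11}$. Sparsity and significant correlation give
$$r:=\frac{p_{1*}p_{*1}}{p_{11}}=1-p_{00}+\frac{p_{10}p_{01}}{p_{11}}\to0.$$
Fix $\delta\in(0,1)$ so small that $c=1-\delta-\delta\log(1/\delta)$ exceeds $1/(1+\epsilon)$. For the theorem as stated in [1], $\delta=1/10$ will do.

Call a candidate $\pi$ *admissible* if $G_a^\pi\cap G_b$ has minimum degree at least $\delta d+1$. The deanonymizer outputs any admissible candidate, and guesses if there is none.

*The correct candidate is admissible.* The degree $Y$ of a vertex in $G_a\cap G_b$ is binomial with mean at least $d-1$. By Markov's inequality,
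$$P[Y<\delta d+1]\le\frac{\mathbb E[\delta^Y]}{\delta^{\delta d+1}}\le\frac{\exp(-(1-\delta)(d-1))}{\delta^{\delta d+1}}=O(\exp(-cd))=o(1/n).$$
A union bound over the vertices shows that $I$ is admissible with probability $1-o(1)$.

*No other candidate is admissible.* Let $\pi$ move $m\ge2$ vertices. If $\pi$ is admissible, Lemma 1 gives at least $\delta dm/2$ pairs $e\in D_\pi$ with
$$G_a(\pi e)=G_b(e)=1.\tag{2}$$
Select from these pairs greedily, discarding $\pi e$ and $\pi^{-1}e$ whenever $e$ is selected. Each step uses up at most three pairs. We thus obtain $j=\lceil\delta dm/6\rceil$ pairs that satisfy (2) and whose two-element sets $\{e,\pi e\}$ are disjoint.

For any fixed family of $j$ pairs in $D_\pi$ with this disjointness property, the conditions (2) concern $2j$ distinct vertex pairs. By independence, they all hold with probability $(p_{1*}p_{*1})^j=(rd/n)^j$. There are at most $\binom{mn}{j}\le(3mn/j)^j$ such families, so
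$$P[\pi\text{ is admissible}]\le\left(\frac{3mrd}{j}\right)^j\le\left(\frac{18r}{\delta}\right)^j\le\exp(-dm).$$
The last step holds for every $m$ once $n$ is large enough that $18r/\delta\le\exp(-6/\delta)$. Since $n\exp(-d)\le n^{-\epsilon}$, the bound (1) completes the proof. ∎

### 5.2 Proof of Theorem 1

For a function $f$ of finitely many binary variables, let $\|f\|^2$ be the sum of $f^2$ over all values of its own arguments.

**Lemma 2.** *Let $f_1,\dots,f_k$ be nonnegative functions, each taking some of the binary variables $x_1,\dots,x_t$ as arguments. If every variable is an argument of exactly two of the functions, then*
$$\sum_{x_1,\dots,x_t}\ \prod_i f_i\le\prod_i\|f_i\|.$$

*Proof.* We use induction on $t$. For $t=0$ the two sides are equal. Otherwise, say that $x_t$ is an argument of $f_1$ and $f_2$. By Cauchy–Schwarz,
$$\sum_{x_t}f_1f_2\le\tilde f_1\tilde f_2,\qquad\text{where }\tilde f_i=\Big(\sum_{x_t}f_i^2\Big)^{1/2}.$$
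Since $\|\tilde f_i\|=\|f_i\|$, the induction hypothesis for $\tilde f_1,\tilde f_2,f_3,\dots,f_k$ gives the claim. ∎

*Proof of Theorem 1.* The deanonymizer outputs a candidate of maximum likelihood. Define
$$K(x,x')=\sum_{y\in\{0,1\}}\sqrt{p_{xy}\,p_{x'y}}.$$
This is the symmetric $2\times2$ matrix $ZZ^T$, where $Z=(\sqrt{p_{xy}})$. Its trace is $1$ and its determinant is $(\det Z)^2=q$. Hence
$$\|K\|^2=(\operatorname{tr}K)^2-2\det K=1-2q.$$

Let $\pi$ move $m\ge2$ vertices. Then
$$
\begin{aligned}
P\big[L(G_a^\pi,G_b)\ge L(G_a,G_b)\big]
&\overset{(a)}\le\sum_{g,h}\sqrt{L(g,h)\,L(g^\pi,h)}\\
&\overset{(b)}=\sum_{g\in\{0,1\}^{D_\pi}}\ \prod_{e\in D_\pi}K\big(g(e),g(\pi e)\big)\\
&\overset{(c)}\le(1-2q)^{|D_\pi|/2}\\
&\overset{(d)}\le\exp\big(-qm(n-2)/2\big).
\end{aligned}
$$
Step (a) is the Bhattacharyya bound: an outcome in the event has probability $L(g,h)\le\sqrt{L(g,h)L(g^\pi,h)}$. In (b) we sum over each $h(e)$, and then over $g(e)$ for each fixed pair $e$. A fixed pair contributes the factor $K(0,0)+K(1,1)=1$. Step (c) is Lemma 2. Each remaining factor has two distinct arguments, and $g(e)$ appears in exactly the two factors indexed by $e$ and $\pi^{-1}e$. Step (d) uses Lemma 1 and $1-2q\le\exp(-2q)$.

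Finally, because $q\le1$,
$$n\exp(-q(n-2)/2)\le\exp(\log n-nq/2+1)\to0.$$
By (1), with probability $1-o(1)$ the correct candidate is the unique maximizer of the likelihood. ∎

## 6. Proof of Converse

We now prove Theorem 2(b). For large $n$, significant correlation gives $p_{11}p_{00}\ge p_{10}p_{01}$.

Let $X$ be the number of isolated vertices of $G_a\cap G_b$, and let $\pi$ be one of the $X!$ permutations that fix all other vertices. Then $\pi$ fixes every common edge. Passing from $(G_a,G_b)$ to $(G_a^\pi,G_b)$ therefore raises the number of pairs of type $(1,1)$ by some $j\ge0$. Each graph keeps its number of edges, so types $(1,0)$ and $(0,1)$ each lose $j$ pairs and type $(0,0)$ gains $j$. In the likelihood, $j$ factors $p_{10}p_{01}$ are replaced by $p_{11}p_{00}$. Hence $L(G_a^\pi,G_b)\ge L(G_a,G_b)$.

It follows that the posterior distribution $w(\tau)=P[\Pi=\tau\mid G_c,G_b]$ satisfies $w(\Pi)\le1/X!$. Given the observations and its own output, a deanonymizer $\hat\Pi$ is correct with probability $w(\hat\Pi)$. So for any $t>0$,
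$$P[\hat\Pi=\Pi]\le P[X<t]+P\big[\hat\Pi=\Pi,\ w(\hat\Pi)\le1/t\big]\le P[X<t]+\frac1t.\tag{3}$$

Write $p=p_{11}$. Since $np\le\log n-\omega(1)$, we have $np^2\to0$ and
$$\mu:=\mathbb E[X]=n(1-p)^{n-1}\ge\exp\Big(\log n-\frac{np}{1-p}\Big)\to\infty.$$
Also $\mathbb E[X(X-1)]=n(n-1)(1-p)^{2n-3}\le\mu^2/(1-p)$, so $\operatorname{Var}X\le\mu+\mu^2p/(1-p)$. Taking $t=\mu/2$ in (3) and applying Chebyshev's inequality gives
$$P[\hat\Pi=\Pi]\le\frac6\mu+\frac{4p}{1-p}=o(1).\qquad∎$$

## 7. Conclusion

Both achievability bounds of [1] follow once we know how many vertex pairs a permutation moves and that each pair is used at most twice. The cycle lengths play no role. Lemma 2 recovers exactly the bound $(1-2q)^{|D_\pi|/2}$ that [1] obtains by enumeration. The count in Section 5.1 matches the converse in the leading constant throughout the sparse, significantly correlated regime. It does not reach the finer condition $np_{11}\ge\log n+\omega(1)$, which [3] shows to be sufficient under additional assumptions. An equally short proof of that result would be of interest.
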